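\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\proof}{\noindent{\em Proof:\/}\hspace*{4mm}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{{\bf Holism and the Limits of Ignorance in\\ Modal Interpretations of Quantum Mechanics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Modal interpretations avoid the Kochen--Specker theorem by making only a few properties definite. We ask whether the definite properties of wholes and of their parts can then be possessed together, with the Born probabilities expressing ignorance. We keep one factorization fixed and assume neither property composition nor property decomposition.

We first exhibit a twelve-qubit state in which no joint assignment of the Kochen--Dieks properties is even possible. We then treat Haar-typical states of $N$ atoms and composites of bounded size, for all ascription rules at once. If the atoms have maximal properties, an ignorance interpretation forces the rule to be exponentially close to the atomic one, except on a family of pairwise overlapping composites. If the properties of the composites are maximal and uniformly entangled, and the system has $M$ complementary descriptions, the largest probability that ignorance can account for lies between $1/(8M)$ and $e^{O(\log^2N)}/M$. For the Vermaas--Dieks rule this probability is at most $N^{-(1-o(1))N}$.
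\end{abstract}

\tableofcontents

\section{The Problem of Joining Wholes and Parts}

In classical mechanics a description of the parts of a system is already a description of the whole, and a probability expresses our ignorance of which description is true. Quantum mechanics put both ideas in doubt. In 1935 Schr\"odinger stated the difficulty with the first as follows:
\begin{quotation}\small
``the best possible knowledge of a whole does not necessarily include the best possible knowledge of all its parts'' E. Schr\"odinger (\cite{Sch}, p.555)
\end{quotation}
The difficulty with the second became precise with the Kochen--Specker (KS) theorem \cite{KS}. The modal Kochen--Specker (MKS) theorem of Domenech, Freytes and de Ronde \cite{DFR} showed that adding modal propositions does not remove it.

De Ronde \cite{dR} brings the two questions together. From the MKS theorem he concludes that quantum possibility is not ignorance about an underlying entity. Taking up Vermaas's remark that no modal interpretation combines holism with reductionism (\cite{Vbook}, p.233), he proposes to regard the two as complementary descriptions.

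Two gaps separate these conclusions from the available theorems. The KS and MKS theorems ask for values in all contexts, while a modal interpretation uses only a few, which it selects with the help of the state. The no-go theorems that do address these few contexts, recalled in section 3.1, concern particular ascription rules. They show that something can go wrong, but not that it usually does, nor by how much. A better rule might therefore have succeeded, or the familiar rule might have worked in most states.

In this paper we close both gaps. Theorem \ref{exact} gives a contradiction at the level of possibility from six subsystems in one factorization. Theorems \ref{rigid} and \ref{main}, our main results, hold in typical states for all rules simultaneously. The first says when an ignorance interpretation exists. The second determines, up to a quasi-polynomial factor, how much of it survives when it does not.

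\section{The Joint Ascriptions Approach}

\subsection{Ascriptions, Contexts, Valuations and Weights}

Let $\mathcal H=(\mathbb C^d)^{\otimes N}$, with $d\ge2$, and put $D=d^N$. A {\bf subsystem} is a nonempty set $S\subseteq[N]=\{1,\dots,N\}$, with Hilbert space $\mathcal H_S$. It is an {\bf atom} if $|S|=1$ and a {\bf composite} otherwise.

An {\bf ascription} consists of a family $\mathcal F$ of subsystems which contains all atoms and, for each $S\in\mathcal F$, a decomposition of the identity of $\mathcal H_S$ into nonzero orthogonal projections $P^S_a$, $a\in\Omega_S$. These are the definite properties of $S$. They may depend on the state in any way. The ascription is {\bf reductionistic} if the projections of every atom have rank one.

There are two standard examples. The {\bf spectral ascription} of Kochen, Dieks and Vermaas takes the eigenprojections of the reduced state $\rho_S$ \cite{VD}. The {\bf atomic ascription} does this for the atoms and gives each composite the products of the properties of its atoms \cite{BD}.

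A {\bf context} is a partition $\pi$ of $[N]$ into members of $\mathcal F$. It is one way of describing the system as made of wholes and parts. We write $M$ for the number of contexts. An {\bf event} is a pair $(\pi,a)$ with $a\in\prod_{S\in\pi}\Omega_S$. Its Born probability in the state $\rho$ is
\[
p_\pi(a)={\rm Tr}\Big(\rho\bigotimes_{S\in\pi}P^S_{a_S}\Big).
\]
Thus the Born rule is imposed only on disjoint subsystems.

A {\bf valuation} is an element $\lambda\in\prod_{S\in\mathcal F}\Omega_S$. In the context $\pi$ it meets the event $(\pi,\lambda_\pi)$, where $\lambda_\pi$ is its restriction to $\pi$. It is {\bf possible} if $p_\pi(\lambda_\pi)>0$ for every $\pi$. Every compatible family of Boolean homomorphisms on the contexts, in the sense of \cite{DFR}, yields a valuation. Our notion asks for less, since it imposes no logical relation between the value of a whole and the values of its parts.

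For a nonnegative measure $q$ on valuations, let $q_\pi$ be its marginal on $\pi$. The {\bf ignorance weight} is
\[
w=\max\Big\{\sum_\lambda q(\lambda)\ :\ q\ge0,\quad q_\pi(a)\le p_\pi(a)\ \text{for all events }(\pi,a)\Big\}.
\]
This is the noncontextual fraction of \cite{AB}, which extends the local content of \cite{EPR}. We have $w=1$ exactly when one distribution on valuations reproduces all the Born probabilities, and we then speak of an {\bf ignorance interpretation}. We have $w=0$ exactly when no valuation is possible. Removing composites from $\mathcal F$ cannot decrease $w$.

\subsection{Typical States}

A unit vector of $\mathcal H_S$ is {\bf $\gamma$-entangled} if, across every splitting of $S$ into two nonempty parts, its largest Schmidt weight (squared Schmidt coefficient) is at most $1-\gamma$.

A Haar-random state can be written $\psi=g/\|g\|$, where $g$ is a standard complex Gaussian vector. The coordinates of $g$ in any orthonormal basis are independent, with density $\pi^{-1}e^{-|\xi|^2}$, so that
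\[
\Pr(|\xi|^2\le\theta)=\eta(\theta):=1-e^{-\theta}.
\]
In statements about random states, $d$ and an integer $b\ge2$ are fixed and $N$ is large. We use three standard facts.

\begin{enumerate}
\item[(F1)] By the Chernoff bound, $|\,\|g\|^2/D-1|\le1/N$ except with probability $2e^{-D/(6N^2)}$.

\item[(F2)] By comparison of volumes, for $0<\tau\le1$ any set of $m\times m$ unitaries has a $\tau$-dense subset, in operator norm, with at most $(3/\tau)^{2m^2}$ elements. For unit vectors of $\mathbb C^m$ the bound is $(3/\tau)^{2m}$.

\item[(F3)] If $|S|\le b$, then $\rho_S$ has simple spectrum almost surely, and by unitary invariance each eigenvector is uniformly distributed up to a phase. The Schmidt weights of a uniform vector in $\mathbb C^m\otimes\mathbb C^n$, $m\le n$, have a density on the simplex proportional to $\prod_ix_i^{n-m}\prod_{i<j}(x_i-x_j)^2$ \cite{ZS}. This density is bounded. Hence, for a composite $S$, the probability that some eigenvector of $\rho_S$ is not $\gamma$-entangled is at most $C_{d,b}\,\gamma$.
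\end{enumerate}

\section{Paradoxes of Wholes and Parts: Modality and Contextuality}

\subsection{Contextuality in the Modal Interpretation}

Bacciagaluppi \cite{Bac} proved that the spectral properties of all subsystems cannot be embedded in one Boolean algebra when the factorization is allowed to vary. Clifton \cite{Cl95,Cl96} showed that modal interpretations must give up some classical rules for combining properties. One may answer these results by fixing the factorization and dropping the rules.

The closest earlier work is that of Vermaas \cite{V97,V99}. He showed, by counterexample, that ascriptions which contain the spectral properties cannot in general be given joint probabilities. In our terms, $w<1$ can occur. We begin by showing that the extreme case $w=0$ occurs. The final step is the parity argument of Greenberger, Horne, Zeilinger and Mermin \cite{Mer}. The task is to make the state itself select the observables which that argument needs.

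\begin{theo}\label{exact}
There is a pure state of twelve qubits whose spectral ascription has no possible valuation. Six composites of three qubits each, and four contexts, suffice.
\end{theo}

\proof Let $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$ and define an isometry from one qubit to four by
\[
V=\tfrac1{\sqrt2}\big(|0000\rangle\langle0|+|0011\rangle\langle1|+|0100\rangle\langle+|+|1110\rangle\langle-|\big).
\]
Let $S=\{1,2,3\}$ and $T=\{2,3,4\}$, and consider the state $VV^*/2$. Separating the fourth qubit gives $V|0\rangle=x\otimes|0\rangle$ and $V|1\rangle=y\otimes|0\rangle+z\otimes|1\rangle$, where
\[
x=\tfrac1{\sqrt2}|000\rangle+\tfrac12|010\rangle+\tfrac12|111\rangle,\quad
y=\tfrac12|010\rangle-\tfrac12|111\rangle,\quad
z=\tfrac1{\sqrt2}|001\rangle .
\]
These vectors are orthogonal, with squared norms $1,\frac12,\frac12$. So $\rho_S=(xx^*+yy^*+zz^*)/2$ has the simple eigenvalue $\frac12$, with eigenvector $x$. The observable $A=2xx^*-I$ on $S$ is therefore a function of $\rho_S$, and $AV=V\sigma_z$.

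Separating the first qubit gives $V|+\rangle=|0\rangle\otimes x'$ and $V|-\rangle=|0\rangle\otimes y'+|1\rangle\otimes z'$, where
\[
x'=\tfrac12|000\rangle+\tfrac12|011\rangle+\tfrac1{\sqrt2}|100\rangle,\quad
y'=\tfrac12|000\rangle-\tfrac12|011\rangle,\quad
z'=\tfrac1{\sqrt2}|110\rangle .
\]
In the same way, $B=2x'x'^*-I$ on $T$ is a function of $\rho_T$, and $BV=V\sigma_x$.

Let $\chi$ be the three-qubit state fixed by the commuting operators $\sigma_x\sigma_z\sigma_z$, $\sigma_z\sigma_x\sigma_z$ and $\sigma_z\sigma_z\sigma_x$. Their product is $-\sigma_x\sigma_x\sigma_x$. Every one-qubit Pauli operator anticommutes with one of them, so each qubit of $\chi$ is maximally mixed. In $\psi=V^{\otimes3}\chi$ each group of four qubits is thus in the state $VV^*/2$.

A valuation assigns signs $a_j,b_j$ to the observables $A,B$ of the $j$th group. If it is possible, then
\[
b_1a_2a_3=a_1b_2a_3=a_1a_2b_3=1,\qquad b_1b_2b_3=-1,
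\]
because each equation involves disjoint composites and holds with Born probability one. The product of the first three equations contradicts the fourth. \qed

\subsection{One Airplane or Two in the Modal Interpretation}

Arntzenius \cite{Arn} and Clifton \cite{Cl96} objected that a table or an airplane may have, in a modal interpretation, properties which do not match those of its parts. De Ronde \cite{dR} replies that such a match is a classical presupposition. Suppose that we grant this and tolerate any mismatch. We shall see that one such airplane is harmless, while two separate ones typically conflict with the Born rule.

For a composite $S\in\mathcal F$ define its {\bf degree of holism} by
\[
\kappa(S)=\max\|[E,F]\|,
\]
where $E$ runs over sums of the distinct projections $\bigotimes_{i\in S}P^{\{i\}}_{a_i}$ and $F$ over sums of the distinct projections $P^S_a$. In a reductionistic ascription the product projections have rank one. Hence $\kappa(S)=0$ exactly when every property of $S$ is a sum of products of atomic properties.

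\begin{theo}\label{rigid}
{\rm(a)} In any state, a reductionistic ascription has an ignorance interpretation if its composites with $\kappa(S)>0$ pairwise intersect.

{\rm(b)} There is $c=c(d,b)>0$ such that, with probability at least $1-e^{-N}$, a Haar-random state has the following property. Every reductionistic ascription with an ignorance interpretation satisfies
\[
\kappa(S)\,\kappa(T)\le e^{-cN}
\]
for all disjoint composites $S,T\in\mathcal F$ with at most $b$ atoms each.
\end{theo}

The order of the quantifiers in (b) matters: the state is drawn first, and the ascription may then be tailored to it. We shall condition on the other atoms, as Popescu and Rohrlich did in \cite{PR}. The states obtained in this way from a Haar-random vector are known to be nearly uniformly distributed \cite{Cot}. We need a form of this fact which holds for all product bases at once.

\begin{lem}\label{dense}
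Let $m_0=d^{2b}$ and $\varepsilon=D^{-1/(4m_0)}$. With probability at least $1-e^{-N}$ the following holds. For every subsystem $U$ with $|U|\le2b$, every basis $(e_r)$ of $\mathcal H_{[N]\setminus U}$ which is a product of orthonormal bases of the atoms, and every unit vector $\chi\in\mathcal H_U$, some $g_r=(I\otimes e_r^*)g$ is nonzero and satisfies
\[
\big\|\,g_r/\|g_r\|-\chi\,\big\|\le6\varepsilon .
\]
\end{lem}

\proof Fix $U$, the basis and $\chi$, and put $m=d^{|U|}\le m_0$. The $D/m$ vectors $g_r$ are independent standard Gaussians in $\mathbb C^m$. The ball of radius $\varepsilon$ about $\chi$ has volume $\pi^m\varepsilon^{2m}/m!$, and on it the density is at least $\pi^{-m}e^{-4}$. Each $g_r$ thus lies in the ball with probability at least $e^{-4}D^{-1/2}/m_0!$. All of them miss it with probability at most $e^{-c_1\sqrt D}$, where $c_1=c_1(d,b)>0$.

Take a union bound over $U$ and over $D^{-2}$-dense sets for $\chi$ and for the basis of each atom. By (F2) there are $e^{O(N^2)}$ choices. By (F1) we may also assume $\|g\|\le2\sqrt D$. Passing from arbitrary data to the nearest choice moves $g_r$ by at most $2ND^{-3/2}\le\varepsilon$ and $\chi$ by at most $\varepsilon$. So some $r$ has $\|g_r-\chi\|\le3\varepsilon<1$. Normalizing $g_r$ moves it by at most $3\varepsilon$. \qed

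\noindent{\em Proof of Theorem \ref{rigid}:\/}\hspace*{4mm}(a) Draw the values of the atoms from their joint Born distribution. Give each composite with $\kappa(S)=0$ the value determined by its atoms. For each remaining $S$, consider the context made of $S$ and the atoms outside it. Draw the value of $S$ from the Born distribution of this context, conditioned on the values already drawn for those atoms. Any context has at most one block with $\kappa>0$, and the values of its other blocks are functions of the atoms outside that block. Its distribution is therefore the Born distribution.

(b) Assume the conclusion of Lemma \ref{dense}. Choose $E,F$ attaining $\kappa(S)$ and put $A_0=2E-I$ and $A_1=2F-I$. Define $B_0,B_1$ in the same way for $T$, and let
\[
\Gamma=A_0\otimes(B_0+B_1)+A_1\otimes(B_0-B_1).
\]
Expanding the square gives Landau's identity \cite{Lan},
\[
\Gamma^2=4I+i[A_0,A_1]\otimes i[B_0,B_1].
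\]
The Hermitian operator $i[A_0,A_1]$ has norm $4\kappa(S)$. Its spectrum is symmetric, since conjugation by $A_0$ changes its sign. Hence
\[
\|\Gamma\|^2=4+16\,\kappa(S)\kappa(T),\qquad \|\Gamma\|\le4 .
\]

Put $U=S\cup T$. There are four contexts in which the atoms outside $U$ are separate and each of $S,T$ is either kept whole or split into atoms. Suppose that there is an ignorance interpretation, and condition it on a value $r$, of positive probability, of the atoms outside $U$. This gives a joint distribution of four signs which reproduces the expectations of all $A_j\otimes B_k$ in the state $g_r/\|g_r\|$. For any four signs, $|a_0(b_0+b_1)+a_1(b_0-b_1)|=2$. So the expectation of $\Gamma$ in this state has modulus at most $2$, which is the CHSH inequality \cite{CHSH}.

Apply the lemma to an eigenvector $\chi$ of $\Gamma$ whose eigenvalue has modulus $\|\Gamma\|$. We obtain $\|\Gamma\|\le2+2\cdot4\cdot6\varepsilon$. Therefore $\kappa(S)\kappa(T)=O(\varepsilon)$, which proves (b). \qed

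For the spectral rule the two halves of the theorem meet exactly.

\begin{coro}\label{iff}
With probability $1-O(1/N)$, the following holds for every family $\mathcal F$ of subsystems of size at most $b$ which contains the atoms. The spectral ascription on $\mathcal F$ has an ignorance interpretation if and only if the composites in $\mathcal F$ pairwise intersect.
\end{coro}

\proof The ascription is almost surely reductionistic, so (a) gives sufficiency. Put $\gamma=N^{-b-1}$. By (F3), with probability $1-O(1/N)$ all eigenvectors of all composites of size at most $b$ are $\gamma$-entangled. Let $\phi$ be one of them, and let $E$ be the product of atomic properties with the largest expectation $x$ in $\phi$. Then $d^{-b}\le x\le1-\gamma$, and
\[
\kappa(S)^2\ge\|[E,\phi\phi^*]\|^2=x(1-x)\ge d^{-b}\gamma .
\]
For large $N$ this exceeds $e^{-cN}$, so (b) gives necessity. \qed

\section{Ignorance and Complementary Descriptions}

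We now ask how much of the ignorance interpretation is lost. Fix $\gamma\in(0,1)$. Constants in this section may depend on $d,b,\gamma$. An ascription is {\bf $(b,\gamma)$-holistic} if its subsystems have at most $b$ atoms, all its projections have rank one, and those of the composites project onto $\gamma$-entangled vectors. Each context then has exactly $D$ events, represented by an orthonormal basis of vectors $\phi_{\pi,a}$.

We also allow noise. For $0\le v\le1$ let $\rho_v=v\psi\psi^*+(1-v)I/D$. With $p_\pi$ denoting the probabilities in $\psi$, those in $\rho_v$ are $p^v_\pi=vp_\pi+(1-v)/D$. For a probability distribution $q$ on valuations, define its mean error by
\[
\Delta_v(q)=\frac1M\sum_\pi\frac12\sum_a|q_\pi(a)-p^v_\pi(a)| .
\]

\begin{theo}\label{main}
There is $K=e^{O(\log^2N)}$ such that, with probability at least $1-e^{-N}$, a Haar-random state $\psi$ has the following properties for every $(b,\gamma)$-holistic ascription.
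\begin{enumerate}
\item[{\rm(a)}] The ignorance weight in $\psi$ satisfies
\[
\frac1{8M}\le w\le\frac KM .
\]
\item[{\rm(b)}] If $M\ge K$, then for every $v\in[0,1]$ the ignorance weight in $\rho_v$ is $1-v+O(1/N)$.
\item[{\rm(c)}] If $M\ge K$, then for every $v\in[0,1]$ we have $\min_q\Delta_v(q)=v/e+O(1/N)$. The uniform distribution attains the minimum up to $O(1/N)$.
\end{enumerate}
\end{theo}

For example, let $N=2k$ and let the composites be $k$ disjoint pairs. Each pair can be described as a whole or through its parts, so $M=2^k$ and $w=2^{-k+O(\log^2k)}$.

Bell violations by random states have been studied numerically in \cite{Ros}, and upper bounds on their size are proved in \cite{DO,DDO}. The exponential law $\eta$ for the outcome probabilities in a single basis is the Porter--Thomas law \cite{Boi}. The main step below is to show that every valuation sees this same law as it runs through the contexts, whatever the ascription.

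\subsection{Counting Improbable Events}

We need concentration for a very large number of weakly correlated Gaussians. The following moment estimate is related to those of Taqqu \cite{Taq}. We prove the form we need.

\begin{lem}\label{gauss}
Let $t\ge2$ be even, $0<\delta\le1$ and $0<\theta\le2$. Let $u_1,\dots,u_n$ be unit vectors with $|\langle u_i,u_j\rangle|\le\delta^2/(2304\,t^3)$ for $i\ne j$. Put $X=\#\{i:|\langle u_i,g\rangle|^2\le\theta\}$ and $\mu=n\eta(\theta)$. Then
\[
\Pr\big(|X-\mu|>\delta\mu+13t^2/\delta\big)\le2^{-t}.
\]
\end{lem}

\proof Put $\eta=\eta(\theta)$, $R=24t/\delta$, $\xi_i=\langle u_i,g\rangle$ and $f(\xi)={\bf 1}_{|\xi|^2\le\theta}-\eta$. Take $k\le t$ distinct indices, which we label $1,\dots,k$, and integers $m_j\ge1$, exactly $s$ of which equal $1$. We claim that
\begin{equation}\label{moment}
\Big|\,\mathbb E\prod_{j=1}^kf(\xi_j)^{m_j}\Big|\le(6\eta)^kR^{-s}.
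\end{equation}

The covariance matrix of $(\xi_1,\dots,\xi_k)$ is $I+G$, where $G$ has zero diagonal and $\|G\|\le1/(4R^2)$. For $z\in\mathbb C^k$ with all $|z_j|\le R$, put $Z={\rm diag}(z)$ and $\Sigma=I+ZGZ$, and define
\[
H(z)=\frac1{\pi^k\det\Sigma}\int_{\mathbb C^k}e^{-\xi^*\Sigma^{-1}\xi}\prod_jf(\xi_j)^{m_j}\,d\xi .
\]
Since $\|\Sigma-I\|\le\frac14$, we have $|\det\Sigma|\ge(\frac34)^k$ and $\|\Sigma^{-1}-I\|\le\frac13$. So the integral converges uniformly and $H$ is holomorphic in the polydisc. Using $|f|^{m_j}\le{\bf 1}_{|\xi|^2\le\theta}+\eta$ and $\theta\le3\eta$, we find
\[
|H(z)|\le\Big(\frac4{3\pi}\int_{\mathbb C}e^{-2|\xi|^2/3}\big({\bf 1}_{|\xi|^2\le\theta}+\eta\big)\,d\xi\Big)^k
\le\big(\tfrac43\theta+2\eta\big)^k\le(6\eta)^k .
\]
If $m_j=1$ and $z_j=0$, the integral over $\xi_j$ factors out and vanishes, because $f$ has Gaussian mean zero. The Schwarz lemma, applied to each of these $s$ variables, gives $|H(1,\dots,1)|\le(6\eta)^kR^{-s}$. This is (\ref{moment}).

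Expand $\mathbb E(X-\mu)^t$ and group the terms according to which of the $t$ indices coincide. There are at most $t^t$ patterns. A pattern with $k$ classes, $s$ of them singletons, has $k\le s+(t-s)/2$. With $\nu=\max(6\mu,1)$, it contributes at most
\[
n^k(6\eta)^kR^{-s}\le(\nu/R)^s(\sqrt\nu)^{t-s}\le(\nu/R+\sqrt\nu)^t .
\]
By Markov's inequality, $|X-\mu|\le2t(\nu/R+\sqrt\nu)$ except with probability $2^{-t}$. Finally, $2t\nu/R=\delta\nu/12$, $2t\sqrt\nu\le\delta\nu/12+12t^2/\delta$ and $\nu\le6\mu+1$. \qed

\subsection{Separation of Descriptions}

Holism enters through the next lemma. It divides the contexts into a few classes, within each of which the events are nearly orthogonal.

\begin{lem}\label{colour}
Let $L\ge1$ be an integer. The partitions of $[N]$ into blocks of size at most $b$ can be coloured with $J=(N^2+1)^{2bL}$ colours so that the following holds. In every $(b,\gamma)$-holistic ascription, two distinct events whose contexts have the same colour satisfy
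\[
|\langle\phi_{\pi,a},\phi_{\pi',a'}\rangle|\le(1-\gamma)^{L/4}.
\]
\end{lem}

\proof Let $\ell(\pi,\pi')$ be the number of blocks of $\pi$ not contained in a block of $\pi'$. Form a set $W$ by including each block of $\pi'$ independently with probability $\frac12$. Each of the $\ell(\pi,\pi')$ blocks is split by $W$ with probability at least $\frac12$, so some $W$ splits at least half of them.

Across the cut between $W$ and its complement, $\phi_{\pi',a'}$ is a product vector. The largest Schmidt weight of $\phi_{\pi,a}$ is the product of those of its factors. Hence
\[
|\langle\phi_{\pi,a},\phi_{\pi',a'}\rangle|^2\le(1-\gamma)^{\ell(\pi,\pi')/2}.
\]
The same bound holds with $\pi$ and $\pi'$ exchanged.

Call $\pi$ and $\pi'$ near if both $\ell(\pi,\pi')$ and $\ell(\pi',\pi)$ are at most $L$. In that case let $Y$ be the union of the blocks of $\pi$ which are not blocks of $\pi'$. Such a block is either counted by $\ell(\pi,\pi')$ or lies strictly inside a block counted by $\ell(\pi',\pi)$. So $|Y|\le2bL$. Given $\pi$, we recover $\pi'$ by listing each $i\in Y$ together with the least atom in its $\pi'$-block. At most $J$ partitions, including $\pi$, are therefore near $\pi$.

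A greedy colouring now gives different colours to distinct near partitions. Distinct events of a single context are orthogonal, so the lemma follows. \qed

From now on put
\[
\delta=1/N,\qquad t=2N^{b+2},\qquad \theta_0=N^{-2N}.
\]
Choose $L=O(\log N)$ with $(1-\gamma)^{L/4}\le\delta^2/(2304\,t^3)$, fix a colouring as in Lemma \ref{colour}, and put
\[
K_0=13Jt^2/\delta=e^{O(\log^2N)} .
\]
An event is {\bf $\theta$-light} if $Dp_\pi(a)\le\theta$. Let $T_\theta$ be the number of $\theta$-light events, and let $n_\theta(\lambda)$ be the number of them met by the valuation $\lambda$.

\begin{prop}\label{equi}
With probability at least $1-e^{-N}$, for every $(b,\gamma)$-holistic ascription, every valuation $\lambda$ and every $\theta\in[\theta_0,1]$,
\begin{align}
|n_\theta(\lambda)-\eta(\theta)M|&\le8\delta\,\eta(\theta)M+K_0,\label{one}\\
|T_\theta-\eta(\theta)MD|&\le8\delta\,\eta(\theta)MD+K_0.\label{all}
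\end{align}
\end{prop}

\proof Put $\tau=\theta_0/D$. For each $S$ with $|S|\le b$, regard the bases allowed in a $(b,\gamma)$-holistic ascription as unitary matrices, and choose among them a $\tau$-dense subset as in (F2). An ascription built from these subsets will be called discrete. It is again $(b,\gamma)$-holistic. Let $\Theta$ consist of the numbers $2(1+\delta)^{-j}$, $j=0,1,\dots$, which are at least $\theta_0/4$.

For each discrete ascription, each colour and each threshold in $\Theta$, apply Lemma \ref{gauss} to all events whose context has that colour. Apply it also, for each valuation, to those of these events which the valuation meets. Lemma \ref{colour} supplies the hypothesis.

There are at most $2^{N^b}$ families, $(3/\tau)^{2d^{2b}N^b}$ choices of bases, $d^{bN^b}$ valuations, $J$ colours and $O(N^2\log N)$ thresholds. So we have applied the lemma $e^{O(N^{b+1}\log N)}$ times, each with failure probability at most $2^{-t}$. With probability at least $1-e^{-N}$, all its conclusions hold, and so does (F1).

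Sum over the colours. For discrete ascriptions and thresholds in $\Theta$ we obtain (\ref{one}) and (\ref{all}), with $\delta$ in place of $8\delta$, and with lightness defined by $|\langle\phi_{\pi,a},g\rangle|^2\le\theta$.

Now take an arbitrary ascription and approximate it by a discrete one on the same family. Corresponding vectors $\phi,\tilde\phi$ satisfy
\[
|\langle\phi-\tilde\phi,g\rangle|\le2N\tau\sqrt D\le\delta\sqrt{\theta_0}.
\]
Since $Dp_\pi(a)=|\langle\phi,g\rangle|^2D/\|g\|^2$, it follows from (F1) that, for $\theta\in[\theta_0,1]$,
\[
|\langle\tilde\phi,g\rangle|^2\le(1-4\delta)\theta
\ \Longrightarrow\ Dp_\pi(a)\le\theta
\ \Longrightarrow\ |\langle\tilde\phi,g\rangle|^2\le(1+4\delta)\theta .
\]
Round the first threshold down, and the last one up, to elements of $\Theta$. They remain within a factor $1\pm6\delta$ of $\theta$. By concavity, their values of $\eta$ are within a factor $1\pm6\delta$ of $\eta(\theta)$. As $(1+\delta)(1+6\delta)\le1+8\delta$ and $(1-\delta)(1-6\delta)\ge1-8\delta$, the proposition follows. \qed

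\subsection{The Weight of Ignorance}

\noindent{\em Proof of Theorem \ref{main}:\/}\hspace*{4mm}Assume the conclusion of Proposition \ref{equi} and put $K=64N^2K_0$. We use $M\le N^N$, and $\theta/2\le\eta(\theta)\le\theta$ for $\theta\le1$. If $q$ has mass $w$ and $q_\pi\le p^v_\pi$ for all $\pi$, then
\begin{equation}\label{dual}
w\min_\lambda n_\theta(\lambda)\le\sum_\lambda q(\lambda)n_\theta(\lambda)
=\sum_{(\pi,a)\ \theta\text{-light}}q_\pi(a)\le\frac{T_\theta}{D}\,(1-v+v\theta).
\end{equation}

(a) For the upper bound take $\theta=8K_0/M$. We may assume $\theta\le1$, since otherwise $K/M>1$. By (\ref{one}), every valuation has $n_\theta(\lambda)\ge\theta M/4$. By (\ref{all}), $T_\theta\le2\theta MD$. With $v=1$, (\ref{dual}) gives $w\le8\theta\le K/M$.

For the lower bound take $\theta=1/(4M)$. As $K_0=o(D)$, (\ref{all}) gives $T_\theta\le D/2$. A uniformly random valuation meets any given event with probability $1/D$. So at least half of all valuations meet no $\theta$-light event. Let $q$ be $\theta$ times the uniform distribution on these valuations, and zero elsewhere, without renormalizing. Then $q_\pi(a)=0$ on light events, and $q_\pi(a)\le\theta/D<p_\pi(a)$ on the others. Its mass is at least $\theta/2=1/(8M)$.

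(b) The uniform distribution, multiplied by $1-v$, shows that $w\ge1-v$. Take $\theta=\delta$. Since $K_0\le\delta^2M$, both $\min_\lambda n_\theta(\lambda)$ and $T_\theta/D$ equal $(1+O(\delta))\eta(\theta)M$. Then (\ref{dual}) gives $w\le1-v+O(\delta)$.

(c) Let $u$ be the uniform distribution. By (\ref{all}), and by monotonicity for $\theta<\theta_0$, we have $T_\theta/(MD)=\eta(\theta)+O(\delta)$ throughout $[0,1]$. Hence
\[
\Delta_v(u)=\frac v{MD}\sum_{\pi,a}\big(1-Dp_\pi(a)\big)_+
=v\int_0^1\frac{T_\theta}{MD}\,d\theta=\frac ve+O(\delta).
\]
Let $\Lambda_\pi$ be the set of $1$-light events of $\pi$. By (\ref{one}), the average of $q_\pi(\Lambda_\pi)$ over contexts is $\eta(1)+O(\delta)$ for every probability distribution $q$, including $u$. Therefore
\begin{align*}
\Delta_v(q)&\ge\frac1M\sum_\pi\big(q_\pi(\Lambda_\pi)-p^v_\pi(\Lambda_\pi)\big)\\
&=\frac1M\sum_\pi\big(u_\pi(\Lambda_\pi)-p^v_\pi(\Lambda_\pi)\big)+O(\delta)=\Delta_v(u)+O(\delta).
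\end{align*}
\qed

Because the theorem is uniform in the ascription, it applies to properties selected by the state itself.

\begin{coro}\label{spectral}
Fix $\varepsilon\in(0,1)$. With probability tending to one, the spectral ascription on all subsystems of a Haar-random state has $w\le N^{-(1-\varepsilon)N}$.
\end{coro}

\proof Fix $b\ge4/\varepsilon$, $\beta=\varepsilon/8$ and $\gamma\in(0,1)$. Call a set of $b$ atoms bad if some eigenvector of its reduced state is not $\gamma$-entangled. By (F3) and Markov's inequality, at most a fraction $\beta$ of these sets are bad, except with probability $C_{d,b}\gamma/\beta$. Keep only the atoms and the good $b$-sets. This cannot decrease $w$, and the resulting ascription is $(b,\gamma)$-holistic.

Put $n=\lfloor N/b\rfloor$. The number of collections of $n$ disjoint $b$-sets is
\[
\frac{N!}{(b!)^n\,n!\,(N-nb)!}=N^{(1-1/b)N}e^{O(N)} .
\]
By symmetry, such a collection has on average at most $\beta n$ bad members. So at least half of the collections have at most $2\beta n$. Splitting the bad members into atoms, and adding the uncovered atoms, gives a context. That context determines the good members and the number of bad ones, so it arises from at most $(N^b)^{2\beta n}\le N^{2\beta N}$ of these collections. Thus $M\ge N^{(1-\varepsilon/2)N}e^{-O(N)}$.

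Theorem \ref{main}(a) now gives the stated bound for large $N$. The upper limit of the failure probability is at most $C_{d,b}\gamma/\beta$ for every $\gamma$, so it is zero. \qed

The results can be collected in the following scheme. In the second and third rows the ascription is reductionistic, and the third and fourth rows concern composites of bounded size.

\begin{center}\small
\begin{tabular}{|l|c|c|}
\hline
{\bf ASCRIPTION} & {\bf STATE} & {\bf WEIGHT}\\ \hline
spectral, six composites & twelve-qubit example & $0$\\ \hline
holistic composites pairwise intersect & any & $1$\\ \hline
disjoint $S,T$ with $\kappa(S)\kappa(T)>e^{-cN}$ & typical & $<1$\\ \hline
$(b,\gamma)$-holistic, $M$ contexts & typical & $M^{-1}e^{O(\log^2N)}$\\ \hline
spectral, all subsystems & typical & $\le N^{-(1-o(1))N}$\\ \hline
\end{tabular}
\end{center}

\section{Discussion}

The conclusion drawn in \cite{dR} from the MKS theorem was that quantum possibility cannot be read as ignorance. We have obtained it using only the finitely many contexts which a modal interpretation itself supplies. The factorization is fixed, and no principle of composition is assumed. Vermaas's obstruction turns out to be typical, and it does not depend on the spectral rule. Theorem \ref{rigid} makes precise his remark about holism and reductionism: once the atoms have maximal properties, no rule typically allows two separate composites of bounded size to be appreciably holistic.

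Theorem \ref{main} measures the conflict by the number of complementary descriptions. When that number is large, a joint distribution of possessed properties does essentially no better than a uniform guess. The conflict also survives any fixed proportion of white noise short of the whole.

The scope of these results should be kept in view. Theorems \ref{rigid}(b) and \ref{main} concern Haar-typical states, and do not say that a given laboratory state behaves in this way. They restrict probabilities, while Theorem \ref{exact} restricts possibility itself. The two-sided estimate is proved for $(b,\gamma)$-holistic ascriptions. For the spectral ascription on all subsystems we have proved only the upper bound.

Nor do the theorems select an ontology. One may keep the atomic rule, deny maximal properties to the atoms, or make the properties of a subsystem relative to the description in which it appears, as in \cite{BeD,dR}. Giving up property composition, while retaining a single joint distribution for wholes and parts, is not enough.

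\end{document}
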